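\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\title{The maximal number of nodes on surfaces of general type\\ with given $p_g$ or given $K^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Miyaoka bounded the number of disjoint $(-2)$-curves on a minimal surface of general type in terms of its numerical invariants. Recently Chen and Shin completed the proof that the exact maximum for $p_g=0$ is six.

We determine the exact maximum for every value of $p_g$ and for every value of $K^2$. It is $8p_g+6$ for $p_g\le 2$, $6p_g+10$ for odd $p_g\ge 3$ and $6p_g+12$ for even $p_g\ge 4$. In the last case we classify the extremal surfaces. In terms of $K^2$ the maximum is $3K^2+24$, $3K^2+17$, $3K^2+22$ or $3K^2+18$ according as $K^2\equiv 0,1,2,3 \pmod 4$, except that it is $28$ for $K^2=3$. These are also the maximal numbers of singular points of canonical models.
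\end{abstract}

\section{Introduction}
This article concerns the classical problem of finding how many singular points a complex surface with given invariants can have. Exact answers are rare. A K3 surface has at most $16$ nodes \cite{nikulin}, and a nodal quintic or sextic in $\PP^3$ has at most $31$ or $65$ nodes \cite{beauville80, jr}. For surfaces of general type, Miyaoka's inequality \cite{miyaoka} and Noether's inequality give the upper bounds
$$\tfrac19(56p_g+104)\qquad\text{and}\qquad \tfrac{28}{9}K^2+24.$$

Dolgachev, Mendes Lopes and Pardini \cite{dmp} and Keum \cite{keum} study surfaces on which the number of nodes is close to $h^{1,1}$. One case left open by Keum, a numerical Godeaux surface with seven nodes, is excluded by Chen and Shin \cite{cs}. This gives the exact maximum for $p_g=0$. As far as we know, the maximum had not been determined for any $p_g\ge1$.

We fix some notation. Let $S$ be a smooth minimal complex surface of general type, with canonical divisor $K$, holomorphic Euler characteristic $\chi$ and topological Euler characteristic $e=12\chi-K^2$. A \emph{nodal curve} is a smooth rational curve with self-intersection $-2$. We denote by $k$ the maximal number of pairwise disjoint nodal curves on $S$, and we fix such curves $N_1,\dots,N_k$. The canonical model of $S$ has at most $k$ singular points. For divisors, $\equiv$ denotes numerical equivalence.\\

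Sections~3 and 4 give the upper bounds in terms of the geometric genus. The case $p_g=0$ of the following theorem is known by \cite{miyaoka, cs}.

\begin{thm}\label{thm:pg}
Among the smooth minimal surfaces of general type with a given $p_g$, the maximum of $k$ is
\begin{enumerate}[\upshape (1)]
\item $8p_g+6$ if $p_g\le 2$;
\item $6p_g+10$ if $p_g\ge 3$ is odd;
\item $6p_g+12$ if $p_g\ge 4$ is even.
\end{enumerate}
In case {\upshape(3)}, $S$ attains the maximum if and only if it is the minimal resolution of a double cover of $\PP^1\times\PP^1$ branched along six fibres of one ruling and $p_g+2$ fibres of the other.
\end{thm}

In Section~5 we refine the bound on the line $K^2=2p_g-3$. This leads to the answer in terms of $K^2$.

\begin{thm}\label{thm:K2}
Among the smooth minimal surfaces of general type with a given $K^2$, the maximum of $k$ is
\begin{enumerate}[\upshape (1)]
\item $3K^2+24$ if $K^2\equiv 0\pmod 4$;
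\item $3K^2+17$ if $K^2\equiv 1\pmod 4$;
\item $3K^2+22$ if $K^2\equiv 2\pmod 4$;
\item $3K^2+18$ if $K^2\equiv 3\pmod 4$ and $K^2\ne3$;
\item $28$ if $K^2=3$.
\end{enumerate}
\end{thm}

Section~6 shows that all these values are attained by canonical models whose singularities are nodes. So the two theorems also give the maximal number of singular points of a canonical model.\\

The main tool is a count of the disjoint nodal curves in a singular fibre, given in Section~2. It settles the irregular case at once.

\begin{thm}\label{thm:irr}
If $q(S)>0$, then $k\le 6\chi$.
\end{thm}

\section{Nodal curves in a fibration}
\subsection{Known results}
We use freely Noether's inequality $K^2\ge 2p_g-4$ and the $2$-connectedness of effective canonical divisors \cite[Chapter~VII]{bhpv}.

\begin{thm}\label{thm:known}
\begin{enumerate}[\upshape (1)]
\item {\upshape(\cite{miyaoka})} $\frac92k\le 3e-K^2$, that is, $k\le 8\chi-\frac89K^2$.
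\item {\upshape(\cite{debarre})} If $q>0$, then $K^2\ge 2p_g\ge 2\chi$.
\item {\upshape(\cite{pardini})} If $q>0$ and $K^2<4\chi$, then the Albanese image of $S$ is a curve.
\end{enumerate}
\end{thm}

For a divisor $F$ on $S$, the Hodge index theorem applied to $K$ and $F+\frac12\sum (FN_i)N_i$ gives
\begin{equation}\label{eq:index}
F^2+\frac12\sum_i (FN_i)^2\le \frac{(KF)^2}{K^2}.
\end{equation}

The next lemma is the usual bound for the binary code of a nodal surface \cite{beauville80, dmp}.

\begin{lem}\label{lem:code}
If $q=0$ and $U:=S\setminus\bigcup N_i$, then $h^1(U,\ZZ/2)\ge k-\frac12b_2(S)$.
\end{lem}
\begin{proof}
With coefficients in $\ZZ/2$, the sequence $0\to H^1(S)\to H^1(U)\to(\ZZ/2)^k\to H^2(S)$ is exact. The image of the last map is spanned by the $N_i$, so it is isotropic. Finally $h^2(S,\ZZ/2)=b_2(S)+2h^1(S,\ZZ/2)$.
\end{proof}

\subsection{A singular fibre}
Let $f\colon V\to C$ be a proper holomorphic map from a smooth surface onto a smooth curve, whose general fibre $F$ is connected of genus $g\ge2$. Suppose that a set of disjoint nodal curves on $V$ is given; we call them \emph{marked}. On $S$ the marked curves are the $N_i$.

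For a fibre $F_t$, let $k_t$ be the number of marked curves in it and set $e_t:=e(F_t)-e(F)$. We call $F_t$ \emph{even} if all its unmarked components have even multiplicity, and \emph{special} if $2k_t>e_t$.

\begin{lem}\label{lem:fibre}
\begin{enumerate}[\upshape (1)]
\item Every fibre satisfies $2k_t\le e_t+2$, and a special fibre is even.
\item A special fibre satisfies $e_t\ge 4g+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be the preimage of a small disc around $t$. It retracts onto $F_t$.

(1) Let $U\subset T$ be the complement of the marked curves in $F_t$. Let $c$ be the number of components of $F_t$ and $b:=b_1(F_t)$, so that $e_t=2g-b+c-1$. Set $\varepsilon=1$ if $F_t$ is even and $\varepsilon=0$ otherwise. With coefficients in $\ZZ/2$ we have an exact sequence
$$H_2(T)\xrightarrow{\ \alpha\ }(\ZZ/2)^{k_t}\to H_1(U)\to H_1(T)\to0,$$
where $\alpha$ is the intersection with the marked curves. The kernel of $\alpha$ contains these curves and $F_t$, which span a space of dimension $k_t+1-\varepsilon$. Hence
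$$\dim H_1(U)\ge b+2k_t-c+1-\varepsilon .$$
On the other hand $H_1(U)$ is a quotient of $H_1(T\setminus F_t)$. The latter is generated by $H_1(F)$ and any loop of odd winding number around $t$. If $\varepsilon=0$, the meridian of an unmarked component of odd multiplicity is such a loop, and it is trivial in $U$. So $\dim H_1(U)\le 2g+\varepsilon$, and we obtain $2k_t\le e_t+2\varepsilon$.

(2) By (1) we can write $F_t=2A+N'$, where $N'$ is the sum of the $w$ marked curves of odd multiplicity. Then $AN'=w$, $A^2=-w/2$ and $K_TA=g-1$. Since $A^2+K_TA$ is even,
\begin{equation}\label{eq:w}
w\equiv 2g-2\pmod 4.
\end{equation}
Make the base change of degree $2$ ramified at $t$ and normalize. This gives a smooth double cover of $T$ branched along $N'$. Over $N'$ lie $w$ disjoint $(-1)$-curves, each of odd multiplicity in the fibre. Contract them and let $F'$ be the new central fibre. We mark on it the $2(k_t-w)$ nodal curves over the other marked curves. We have
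$$e(F')-e(F)=2e_t-(2g-2)-3w.$$
If $w=0$, then (1) for $F'$ gives $4k_t\le 2e_t-2g+4\le 2e_t$, so $F_t$ is not special. Thus $w>0$. The fibre $F'$ has odd multiplicity at the image of a contracted curve, and this point lies on no marked curve. So $F'$ is not even, and (1) gives
$$4(k_t-w)\le 2e_t-(2g-2)-3w.$$
Since $2k_t\ge e_t+1$, we get $w\ge2g$. By \eqref{eq:w}, $k_t\ge w\ge 2g+2$. Therefore $e_t\ge 2k_t-2\ge4g+2$.
\end{proof}

\subsection{Fibrations and pencils}
\begin{prop}\label{prop:fib}
Assume that $V$ is projective. Set $e_f:=e(V)-e(F)e(C)$ and let $n$ be the number of special fibres.
\begin{enumerate}[\upshape (1)]
\item At most $\frac12e_f+n$ marked curves are contained in fibres, and $n\le e_f/(4g+2)$.
\item Let $R$ be a smooth rational curve disjoint from these curves. If $FR=1$, then $n=0$. If $FR=2$, then $n\le2$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $e_f=\sum e_t$, (1) follows from Lemma~\ref{lem:fibre}. A special fibre is even, so it cuts on $R$ a divisor divisible by $2$. Now (2) follows from the Riemann--Hurwitz formula for $f|_R$. (Chen, Shin and Zhang apply the same count to branch curves in \cite[Section~2.4]{csz}.)
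\end{proof}

\begin{cor}\label{cor:pencil}
Suppose that $S$ has a pencil whose general member $F$ is smooth and connected of genus $g$, with $F^2>0$ distinct base points. Then at most $\frac12(e+F^2+4g-4)$ pairwise disjoint nodal curves are orthogonal to $F$.
\end{cor}
\begin{proof}
Such curves avoid the base points. Blow up these points and take for $R$ an exceptional curve.
\end{proof}
\noindent
The corollary applies to every pencil without fixed part and with $F^2=1$.

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
If $K^2\ge4\chi$, then $k\le\frac{40}9\chi$ by Theorem~\ref{thm:known}. Otherwise the Albanese map gives a fibration of genus $g\ge2$ over a curve of positive genus. All nodal curves lie in its fibres, and $e_f\le e\le10\chi$. Proposition~\ref{prop:fib} gives $n\le\chi$ and $k\le 5\chi+n\le6\chi$.
\end{proof}
\noindent
We note for later use that $k=6\chi$ forces $g=2$ and $n=\chi$.

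\section{The case $p_g\ge4$}
In this section $q=0$ and $p:=p_g\ge4$. Write $K^2=2p-4+h$, so that $h\ge0$ and $e=10p+16-h$.

\subsection{Known results}
Miyaoka's inequality reads $k\le 6p+12+\frac19(2p-4-8h)$. If $k\ge6p+12$, or if $p$ is odd and $k\ge 6p+11$, it gives
\begin{equation}\label{eq:h}
4h\le p+1.
\end{equation}
We assume \eqref{eq:h} from now on. It holds whenever $h\le1$, and it implies $K^2<3p-7$ unless $(p,K^2)=(4,5)$.

\begin{thm}[{\cite[Th\'eor\`eme~5.5]{beauville79}, \cite{horikawa75}}]
If $K^2<3p-7$, the canonical map has degree $2$ onto a birationally ruled surface. If $(p,K^2)=(4,5)$, then either it has degree $2$ onto a quadric, or the canonical model of $S$ is a quintic in $\PP^3$.
\end{thm}

\begin{lem}\label{lem:quintic}
If the canonical model of $S$ is a quintic in $\PP^3$, then $k\le31$.
\end{lem}
\begin{proof}
Normalize spectra of surface singularities to lie in $(0,3)$. By Varchenko's theorem \cite{varchenko}, in any open interval of length $1$ the singular points of the quintic have together no more spectral numbers than $x^5+y^5+z^5$. For the interval $(\frac35,\frac85)$ this bound is $31$.

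The spectral numbers of a rational double point are $1+m_i/c$, where the $m_i$ are the exponents and $c$ is the Coxeter number. For $A_l$, $D_l$, $E_6$, $E_7$, $E_8$, exactly $\lceil l/2\rceil$, $\lfloor l/2\rfloor+1$, $3$, $4$, $4$ of them lie in $(1,\frac32]$. In each case this is the maximal number of disjoint exceptional curves.
\end{proof}

Suppose now that the canonical model is not a quintic. Let $W$ be the minimal resolution of the canonical image. It is a rational surface. Let $H$ be the pullback to $W$ of a hyperplane, so that $h^0(W,H)=p$. Choose a sequence of blow-ups $\epsilon\colon V\to S$ such that the canonical map induces a morphism $\pi\colon V\to W$ of degree $2$. Set $M:=\pi^*H$. Since $\epsilon^*K-M$ is effective,
\begin{equation}\label{eq:M}
2H^2=M^2\le M\epsilon^*K\le K^2 .
\end{equation}
If $M^2=K^2$, the index theorem gives $M=\epsilon^*K$.

\subsection{A genus $2$ fibration}
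\begin{prop}\label{prop:genus2}
At least one of the following holds.
\begin{enumerate}[\upshape (1)]
\item $k\le6p+10$, and moreover $k\le6p+8$ if $h=1$.
\item $W$ is a Hirzebruch surface $\FF_m$ with a ruling $|\Gamma|$ such that $H\Gamma=1$. The ruling induces a genus $2$ fibration $f\colon S\to\PP^1$, and all the $N_i$ lie in fibres of $f$.
\end{enumerate}
\end{prop}
\begin{proof}
The proof has four steps. The first is an adjunction argument as in \cite{reid}.

\paragraph{Step 1:} \emph{One of the following holds: $W=\FF_m$ and $H\Gamma=1$; $(W,H)=(\PP^2,\mathcal O(2))$; or $H\equiv-K_W$, $h=2$, $7\le p\le10$ and $M=\epsilon^*K$.}

Every $(-1)$-curve on $W$ has positive degree with respect to $H$. So if $K_W+H$ is not nef, the cone theorem gives one of the first two cases.

Assume that $K_W+H$ is nef. By \eqref{eq:M}, $H^2\le p-2+h/2<2p-4$. By Clifford's theorem, $H$ is nonspecial on a general member of $|H|$. So this curve has genus $\gamma=H^2-p+2\le h/2$. It follows that
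$$0\le (K_W+H)H=2\gamma-2,\qquad 0\le(K_W+H)^2=K_W^2+3\gamma-p-2.$$
By \eqref{eq:h}, $p\ge8\gamma-1$. Hence $9\ge K_W^2\ge5\gamma+1$ and $\gamma=1$. The index theorem gives $H\equiv-K_W$, so $p=K_W^2+1\le10$. Then $h=2$, $p\ge7$ and $M^2=2p-2=K^2$.

\paragraph{Step 2:} \emph{If $W=\PP^2$, then {\upshape(1)} holds.}

Here $p=6$ or $p=10$. Set $L:=\epsilon_*\pi^*\mathcal O(1)$, so $L^2\ge2$. If $p=6$, then $2KL\le K^2\le9$, and the index theorem gives $K^2=8$. So in both cases $h\ne1$ and $M=\epsilon^*K$. A general pencil of lines gives a pencil on $S$ with two base points, of genus $4$ if $p=6$ and of genus $5$ if $p=10$. It is orthogonal to all nodal curves. Corollary~\ref{cor:pencil} gives $k\le45$ and $k\le66$ respectively.

\paragraph{Step 3:} \emph{If $H\equiv-K_W$ and $W\ne\PP^2$, then {\upshape(1)} holds.}

Let $\Gamma$ be a general fibre of a rational fibration on $W$ and set $F:=\epsilon_*\pi^*\Gamma$. The curve $F$ is irreducible because $S$ is not uniruled. We have $KF=4$ and $K^2\ge12$. Since $F^2$ is even, \eqref{eq:index} gives $F^2=0$ and $\sum(FN_i)^2\le2$. Thus $|F|$ is a genus $3$ fibration with $e_f=10p+22$.

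If some $N_i$ is not in a fibre, it is a section, and Proposition~\ref{prop:fib} gives $k\le5p+13$. Otherwise $k\le5p+11+n$, and $n\le(10p+22)/14<p$. In both cases $k\le6p+10$.

\paragraph{Step 4:} \emph{The case $W=\FF_m$ and $H\Gamma=1$.}

Here $M^2=2p-4$. Define the irreducible curve $F$ as in Step~3 and set $c:=KF$. The divisor $\epsilon^*K-\frac c2M$ is orthogonal to $\pi^*\Gamma$, so its square is not positive. With \eqref{eq:M} this gives
$$\tfrac14c^2(2p-4)\le(c-1)K^2.$$
Thus $c\ge2$. If $c\ge4$, then $3h\ge2p-4$, contrary to \eqref{eq:h}. If $p=4$, a hyperplane section of the quadric splits into two moving lines. Since $M\epsilon^*K\le5$, we can choose the ruling with $c=2$.

Suppose $c=3$, so $p\ge5$. The inequality above gives $h\ge1$, hence $K^2\ge7$. Since $F^2$ is odd, \eqref{eq:index} gives $F^2=1$ and $FN_i=0$ for all $i$. By Corollary~\ref{cor:pencil}, $k\le5p+12\le6p+8$.

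Suppose $c=2$. By \eqref{eq:index}, $F^2=0$ and $\sum(FN_i)^2\le2$. So $|F|$ is a genus $2$ fibration with $e_f=10p+20-h$. If some $N_i$ is not in a fibre, it is a section, and again $k\le5p+12$. Otherwise (2) holds.
\end{proof}

\subsection{The branch divisor}\label{sec:branch}
Assume that Proposition~\ref{prop:genus2}~(2) holds and $h\le1$. The description of $S$ below goes back to Horikawa \cite{horikawa76}; we derive what we need.

A fixed part of $|K|$ would give $K^2\ge M^2+2$ by $2$-connectedness. So $|K|$ is free if $h=0$, and its base locus is one simple point $P$ if $h=1$. The surface $W$ embeds in the product of the canonical image and $\PP^1$. Hence we may take $V=S$ if $h=0$, and $V$ the blow-up at $P$ if $h=1$.

In the second case $K_V=M+2E$, where $E$ is the exceptional curve, and $\pi$ maps $E$ isomorphically onto a fibre $\Gamma_0$. The covering involution fixes $P$, so it fixes $E$ pointwise. Thus $\Gamma_0$ is a branch curve.

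Let $\Delta$ be a section of $W$ with $\Delta^2=-m$ and set $\Delta_0:=\Delta+\frac m2\Gamma$. Then $\Delta_0^2=0$, $K_W\equiv-2\Delta_0-2\Gamma$ and $H\equiv\Delta_0+\frac{p-2}2\Gamma$. The branch divisor of $\pi$ is the reduced curve
$$B\equiv\pi_*(K_V-\pi^*K_W)\equiv6\Delta_0+(p+2+2h)\Gamma .$$
Let $r$ be the number of fibres contained in $B$ and let $B'\equiv6\Delta_0+a\Gamma$ be the rest of $B$.

\begin{lem}\label{lem:branch}
\begin{enumerate}[\upshape (1)]
\item $a=p+2+2h-r$, $a\ge2m$ and $m\equiv p\pmod2$.
\item Every even fibre of $f$ lies over a fibre contained in $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $B'$ is reduced, $a-3m=B'\Delta\ge-m$. The congruence holds because $H$ is an integral class. For (2), we may assume $\Gamma\ne\Gamma_0$. A component of $\pi^*\Gamma$ dominating $\Gamma$ has positive canonical degree, so it is not marked. If its multiplicity is even, $\pi$ is ramified along it.
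\end{proof}

\begin{prop}\label{prop:big}
The upper bounds and the characterization in Theorem~\ref{thm:pg} hold for $p_g\ge4$.
\end{prop}
\begin{proof}
Assume that $k\ge6p+12$, or that $p$ is odd and $k\ge6p+11$. Then $q=0$ by Theorem~\ref{thm:irr}, and \eqref{eq:h} holds. By Lemma~\ref{lem:quintic} and Proposition~\ref{prop:genus2}, we have the fibration $f$. Proposition~\ref{prop:fib} gives
$$k\le 5p+10-\frac h2+n,\qquad n\le p+2-\frac h{10}.$$
If $h\ge1$, then $n\le p+1$ and $k<6p+11$. So $h=0$ and $r\ge n\ge p+1$. By Lemma~\ref{lem:branch}, $a\le1$, $m=0$ and $p$ is even. Then $k\ge6p+12$ by assumption, which forces $k=6p+12$, $r=p+2$ and $a=0$. So $B'$ consists of six fibres of the other ruling. Conversely, such a double cover has $6(p+2)$ nodes.
\end{proof}

\section{The case $p_g\le3$}
By Theorem~\ref{thm:irr} we may assume $q=0$.

\subsection{The case $p_g=3$}
\begin{prop}\label{prop:3}
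If $p_g=3$, then $k\le28$.
\end{prop}
\begin{proof}
Assume $k\ge29$. Then $K^2=2$ or $3$ by Miyaoka's inequality. If $|K|$ were composed with a pencil, its general member would have canonical degree $1$ and odd self-intersection, contrary to the index theorem. So the moving part of $|K|$ has square at least $2$. By $2$-connectedness $|K|$ has no fixed part.

Hence the canonical map contracts $N_1$ to a point $o\in\PP^2$, and $|K-N_1|$ is a pencil. Let $|F|$ be its moving part and write $K=F+Z$ with $Z\ge N_1$. The general $F$ is irreducible, as $q=0$. The number $FZ=KF-F^2$ is even, positive and at most $3$. So $FZ=2$, and $(KF,F^2)=(2,0)$ or $(3,1)$. If $FN_i>0$, then $ZN_i<0$ and $N_i\le Z$. Thus $\sum FN_i\le2$.

\paragraph{Exclusion of the case $(KF,F^2)=(2,0)$.}
We have a genus $2$ fibration with $e_f=52-K^2$. If some $N_i$ is a section, Proposition~\ref{prop:fib} gives $k\le25+2$. If some $N_i$ is a bisection, it gives $k\le27+1$. So all the $N_i$ lie in fibres, and $29-e_f/2\le n\le e_f/10$. This is impossible for $K^2=3$.

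For $K^2=2$ we get $n\ge4$. The canonical map is then a morphism of degree $2$ branched along an octic. As in Lemma~\ref{lem:branch}, the octic contains $n$ lines through $o$. A general $F$ is a double cover of a line through $o$ with six branch points, at least five of them different from $o$. Hence $n\le3$, a contradiction.

\paragraph{Exclusion of the case $(KF,F^2)=(3,1)$.}
Here $K^2=3$. By Corollary~\ref{cor:pencil}, at most $27$ disjoint nodal curves are orthogonal to $F$. So $k=29$ and two of the $N_i$ satisfy $ZN_i=-1$.

We have $KZ=0$, $Z^2=-2$ and $ZC=-FC\le0$ for every nodal curve $C$. So $Z$ is the fundamental cycle of a rational double point. It is negative on two curves, so its support is a chain $A_l$ with these curves as ends. If the chain contains $j$ of the $N_i$, then $l\ge2j-1$. Replace them by $j-1$ disjoint interior components of the chain. We obtain $28$ disjoint nodal curves orthogonal to $F$, a contradiction.
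\end{proof}

\subsection{The case $p_g\le2$}
If $K^2\ge2$, Miyaoka's inequality gives $k\le8p_g+6$. So assume $K^2=1$. If $p_g=0$, then $k\le6$ by \cite[Theorem~1.1]{cs}.

\begin{lem}\label{lem:2}
If $K^2=1$ and $p_g=2$, then $k\le20$.
\end{lem}
\begin{proof}
The moving part $F$ of $|K|$ has $KF=1$, so $F^2=1$ and $F(K-F)=0$. By $2$-connectedness $F=K$. Apply Corollary~\ref{cor:pencil} with $e=35$ and $g=2$.
\end{proof}

For $p_g=1$ we use double and bidouble covers branched at nodes, as Chen and Shin \cite{cs} do for $p_g=0$.

\begin{prop}\label{prop:1}
If $K^2=1$ and $p_g=1$, then $k\le14$.
\end{prop}
\begin{proof}
By Miyaoka's inequality we have to exclude $k=15$. A connected \'etale double cover of $S$ would have $K^2=2$, $\chi=4$ and $30$ disjoint nodal curves, contrary to Theorem~\ref{thm:irr} and Proposition~\ref{prop:3}. So $\mathcal C:=H^1(U,\ZZ/2)$ is a subspace of $(\ZZ/2)^{15}$. Since $b_2(S)=21$, Lemma~\ref{lem:code} gives $\dim\mathcal C\ge5$.

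We recall the following from \cite[Section~2]{dmp}. All weights of $\mathcal C$ are divisible by $4$. A subcode of dimension $l$ supported on $s$ curves defines a Galois cover $Y$, with group $G\cong(\ZZ/2)^l$, of the surface obtained by contracting these curves. It is branched exactly at the $s$ nodes. The surface $Y$ is smooth and minimal of general type, with
$$K_Y^2=2^lK^2=2^l,\qquad \chi(\mathcal O_Y)=2^l\left(\chi-\frac s8\right).$$
We mark the $2^l(15-s)$ nodal curves over the remaining $N_i$. The group $G$ permutes them freely.

\paragraph{Step 1:} \emph{If $1\ne\tau\in G$ preserves a genus $2$ fibration on $Y$ and a special fibre $F_0$, then $\tau$ has a fixed point on $F_0$ and acts trivially on the base.}

Write $F_0=2A+N'$ as in Lemma~\ref{lem:fibre}. The divisor $A$ is invariant and $K_YA=1$. If $\tau$ acted freely on $F_0$, then $A$ would be the pullback of a divisor in the smooth locus of $Y/\tau$, and $K_YA$ would be even. So there is a fixed point $z\in F_0$. It lies on no marked curve, so $F_0$ has even multiplicity at $z$. As $\tau$ acts by $-1$ on $T_zY$, it preserves the leading form at $z$ of a local coordinate of the base. Hence it acts trivially on the base.

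\paragraph{Step 2:} \emph{$\mathcal C$ has no word of weight $12$.}

Such a word gives $Y$ with $\chi(\mathcal O_Y)=1$ and six marked curves. Since $p_g(Y)\ge1$, $Y$ is irregular. By the equality case of Theorem~\ref{thm:irr}, its Albanese fibration has genus $2$ and exactly one special fibre. By Step~1 the fibration descends to $S$, contrary to $q=0$.

\paragraph{Step 3:} \emph{$\mathcal C$ has no subcode with $l=2$ and $s=6$.}

Otherwise $\chi(\mathcal O_Y)=5$ and $Y$ has $36$ marked curves. Each of the three involutions in $G$ is the inertia at two nodes, so it has four fixed points. By Theorem~\ref{thm:irr}, $q(Y)=0$ and $p_g(Y)=4$. By Proposition~\ref{prop:big}, $Y$ is the minimal resolution of a double cover of its canonical image $\PP^1\times\PP^1$, branched along six fibres of each ruling. So $G$ permutes the two genus $2$ fibrations of $Y$, each of which has six special fibres.

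If $\tau\in G$ exchanged the fibrations, it would preserve the unique nodal curve common to a special fibre and its image. This is impossible. So $G$ acts on the six special fibres of one fibration. Since $4\nmid6$, some $\tau\ne1$ preserves one of them. By Step~1, $\tau$ preserves all six and has at least six fixed points, a contradiction.

\paragraph{Step 4:} By Step~2 the nonzero weights are $4$ and $8$. The sum of the weights in a subcode of dimension $5$ is at most $16\cdot15<8\cdot31$. So there is a word $u$ of weight $4$. Every word meets the support of $u$ in an even number of places. Hence the words disjoint from $u$ form a subcode of dimension at least $2$. A nonzero word $v$ in it has weight $4$, because $u+v$ has weight at most $8$. Two such words span a subcode with $s=6$. This contradicts Step~3.
\end{proof}

All the upper bounds of Theorem~\ref{thm:pg} are now proved.

\section{The case $K^2=2p_g-3$}
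We keep the notation of Section~3.

\begin{prop}\label{prop:odd}
Assume $q=0$, $p\ge4$ and $h=1$. Then $k\le6p+9$, and $k\le6p+8$ if $p$ is even.
\end{prop}
\begin{proof}
Assume $k\ge6p+9$. By Lemma~\ref{lem:quintic} and Proposition~\ref{prop:genus2} we are in the situation of Section~\ref{sec:branch}. Let $F_0$ be the fibre of $f$ through $P$. Set $\delta=0$ if $F_0$ is even and $\delta=1$ otherwise. Let $\nu\le4$ be the dimension of the monodromy invariant part of $H^1(F,\ZZ/2)$.

\paragraph{Step 1:} \emph{We have}
\begin{equation}\label{eq:nu}
\nu\ge(k-6p-9)+a+\delta .
\end{equation}
\emph{If $\nu\ge3$, then $B'$ contains four sections. If $\nu=4$, it consists of six sections.}

Since $b_2(S)=10p+13$, Lemma~\ref{lem:code} gives $h^1(U,\ZZ/2)\ge k-5p-6>4$. The restriction to $F$ has rank at most $\nu$. Its kernel comes from double covers of $\PP^1$ branched only at points whose fibres are even. By Lemma~\ref{lem:branch} there are at most $r-\delta=p+4-a-\delta$ such points. So $k-5p-6\le\nu+p+3-a-\delta$, which is \eqref{eq:nu}.

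The nonzero elements of $H^1(F,\ZZ/2)$ correspond to the pairs of Weierstrass points. A hyperplane is the orthogonal of one pair, so it contains all pairs formed by the other four points. If these pairs are invariant, so are the four points. This proves the last two assertions.

\paragraph{Step 2:} \emph{$B'\cap\Gamma_0$ has at most two points, and $\delta=1$ if it has two. The multiplicity of $B'$ at these points is at most $4$.}

We have $\pi^*\Gamma_0=2E+\widetilde F_0$, where the strict transform $\widetilde F_0$ is contracted by $\pi$ and $E\widetilde F_0=2$. The fixed curve of the covering involution of $V$ is smooth, so its components over $B'$ do not meet $E$. Thus $B'\cap\Gamma_0\subset\pi(\widetilde F_0)$.

Every connected component of $\widetilde F_0$ meets $E$, so there are at most two. If there are two, a component of $F_0$ of multiplicity $1$ passes through $P$. It is not nodal, since the isolated base point $P$ of $|K|$ lies on no nodal curve. So $\delta=1$.

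Let $X\to W$ be the double cover branched along $B$. Away from $\Gamma_0$ it has only rational double points, because there $K_V$ is trivial on the contracted curves. Its dualizing sheaf is the pullback of $H+\Gamma$. The canonical forms of $V$ vanish on $E$, so by comparing dimensions we get
\begin{equation}\label{eq:forms}
H^0(V,K_V)=\{\sigma\in H^0(W,H+\Gamma) : \sigma|_{\Gamma_0}=0\}.
\end{equation}
Take local coordinates $(x,t)$ with $\Gamma_0=\{t=0\}$ and write $X$ as $y^2=\beta(x,t)$. Since $|H|$ is free, $t\,dx\wedge dt/y$ is regular on $V$. If $B$ had multiplicity at least $6$ at a point of $\Gamma_0$, this form would have a pole over the exceptional curve of the blow-up of that point. So $B'$ has multiplicity at most $4$.

\paragraph{Step 3:} \emph{The case $m=0$, $a\le2$ does not occur.}

Suppose it does. Use product coordinates $(x,t)$ on $W=\PP^1\times\PP^1$, with general fibres at infinity. Add to $B'$ any $2-a$ fibres of $B$ other than $\Gamma_0$. Near $\Gamma_0$, the surface $X$ is then analytically
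$$y^2=t\,(c_0(x)+c_1(x)t+c_2(x)t^2),\qquad \deg c_0=6,\quad c_2\ne0.$$
Set $\omega:=dx\wedge dt/y$. Let $x_0$ be a root of $c_0$ and let $v$ be the order of vanishing at $x_0$. If $v(c_0)=1$, then $B$ has a node at $(x_0,0)$ and $\omega$ is regular on the resolution there.

Assume $v(c_0)\ge2$. The substitution $\xi=c_2t$, $\eta=c_2y$ gives
$$\eta^2=\xi(\xi^2+c_1\xi+c_0c_2),\qquad \omega=dx\wedge d\xi/\eta.$$
If this Weierstrass equation is minimal at $x_0$, it has only rational double points over $x_0$, and $\omega$ is regular. Otherwise we call $x_0$ \emph{bad}; this means $v(c_1)\ge2$ and $v(c_0c_2)\ge4$. At a bad root $v(c_2)\le1$, because $B$ is reduced. Hence $v(c_0)\ge3$ and $v(c_0c_2)<8$. So one reduction step makes the equation minimal, and $(x-x_0)\omega$ is regular.

If there were at most one bad root, a section of $H+\Gamma$ linear in $x$ would give a canonical form not vanishing on $\Gamma_0$, contrary to \eqref{eq:forms}. So there are two bad roots, each with $v(c_0)=3$ and $v(c_2)=1$. At both, $B'$ has a triple point and contains the constant section $x=x_0$. The triple points force $a=2$. By Step~2, $\delta=1$, so $\nu\ge3$ and $B'$ contains four sections.

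Since $B'\cap\Gamma_0$ has only two points, $B'$ contains only two constant sections. But two nonconstant sections already have total degree at least $2=a$ in $t$. So the rest of $B'$ consists of four constant sections, a contradiction.

\paragraph{Step 4:} By Step~3 and Lemma~\ref{lem:branch}, $a\ge2$, and $a\ge3$ if $p$ is even. Suppose that the proposition fails. Then \eqref{eq:nu} gives $\nu\ge3+\delta$. By Step~1, $B'$ has at least five components. By Step~2 they cannot all meet $\Gamma_0$ at the same point. Hence $\delta=1$ and $\nu=4$.

So $B'$ is a union of sections $s_i\equiv\Delta_0+a_i\Gamma$, $i=1,\dots,6$, with
$$\sum a_i=a,\qquad s_is_j=a_i+a_j,\qquad 2a_i\equiv m\pmod 2.$$
The two points of $B'\cap\Gamma_0$ divide them into two groups, each of size at least $2$. Within a group $a_i+a_j\ge1$ for $i\ne j$, so $a\ge3$. Now \eqref{eq:nu} forces $a=3$ and $k=6p+9$. Therefore $a_i=\frac12$ throughout a group of size at least $3$. So $m$ and $p$ are odd, a contradiction.
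\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:K2}]
If $q>0$, then $k\le6\chi\le3K^2$. Let $q=0$. The bound of Theorem~\ref{thm:pg} increases with $p_g$, and $p_g\le\frac12K^2+2$. This gives (1), (3) and (5). For $K^2=1$ use Section~4.2. Finally let $K^2\ge5$ be odd. If $2p_g\le K^2+1$, then $k\le6p_g+12\le3K^2+15$. Otherwise $K^2=2p_g-3$, and Proposition~\ref{prop:odd} gives (2) and (4).
\end{proof}

\section{Examples and questions}
To finish the proofs of Theorems~\ref{thm:pg} and \ref{thm:K2}, we realize each bound by a nodal surface with ample canonical divisor.

For $p\ge4$ we take double covers of $\FF_m$ branched along $B\equiv6\Delta_0+(p+2+2h)\Gamma$, where $m=0$ for even $p$ and $m=1$ for odd $p$. Then $H\equiv\Delta_0+\frac{p-2}2\Gamma$ is ample. The curve $B$ consists of six sections $s_i\equiv\Delta_0+a_i\Gamma$ and $r$ fibres, as in the following table. On $\FF_1$, the sections with $a_i=\frac12$ are the pullbacks of lines, and $a_i=-\frac12$ gives $\Delta$.

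\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$p$ & $h$ & $(a_1,\dots,a_6)$ & $r$ & $K^2$ & number of nodes\\ \hline
even & $0$ & $(0,0,0,0,0,0)$ & $p+2$ & $2p-4$ & $6(p+2)=3K^2+24$\\ \hline
odd & $0$ & $(-\frac12,\frac12,\frac12,\frac12,\frac12,\frac12)$ & $p$ & $2p-4$ & $6p+10=3K^2+22$\\ \hline
even & $1$ & $(0,1,1,0,1,1)$ & $p$ & $2p-3$ & $6(p-1)+14=3K^2+17$\\ \hline
odd & $1$ & $(\frac12,\frac12,\frac12,\frac12,\frac12,\frac12)$ & $p+1$ & $2p-3$ & $6p+9=3K^2+18$\\ \hline
\end{tabular}
\end{center}

For $h=0$ the components of $B$ are general in their classes. The canonical divisor of the cover is the pullback of $H$, so it is ample and $p_g=p$.

For $h=1$ we choose two points on one of the $r$ fibres, say $\Gamma_0$. We let $s_1,s_2,s_3$ pass through the first and $s_4,s_5,s_6$ through the second, and otherwise take all components general. The singularities of $B$ are two ordinary quadruple points and the stated number of nodes. Blow up the quadruple points and take the double cover $\pi$ branched along the strict transform of $B$. Over $\Gamma_0$ lies a $(-1)$-curve $E$ in the smooth locus, and the canonical divisor is $\pi^*H+2E$. After contracting $E$, the canonical divisor pulls back to $\pi^*H+E$. So $K^2=2p-3$ and $p_g=p$. It is ample, because the two curves orthogonal to $\pi^*H$ meet $E$.\\

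The remaining values are attained by the following known surfaces.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|}
\hline
$p_g$ & $K^2$ & nodes & canonical model\\ \hline
$0$ & $2$ & $6$ & a quotient of a product of curves \cite{bcgp}\\ \hline
$1$ & $2$ & $14$ & $(C\times C)/G$, twisted diagonal action\\ \hline
$2$ & $2$ & $22$ & $(C\times C)/G$, diagonal action\\ \hline
$2$ & $1$ & $20$ & $y^2=\prod_{i=1}^5(x-q_i(t_0,t_1))$ in $\PP(1,1,2,5)$, with general quadratic forms $q_i$\\ \hline
$3$ & $2$ & $28$ & the double plane branched along eight general lines\\ \hline
$3$ & $3$ & $28$ & $\Theta/\{\pm1\}$, for the symmetric theta divisor $\Theta$ of a smooth plane quartic\\ \hline
\end{tabular}
\end{center}

Here $C$ is the genus $2$ curve $y^2=x^6+1$, and $G\cong(\ZZ/2)^2$ acts by changing the signs of $x$ and $y$. Its three involutions have $6$, $2$ and $2$ fixed points. So the diagonal action gives $\frac12(36+4+4)=22$ nodes. Twisting the second factor by an automorphism of $G$ that moves the hyperelliptic involution gives $\frac12(12+12+4)=14$ nodes. In both cases $q=0$, $K^2=2$ and $\chi=\frac14+\frac k8$. This completes the proofs of Theorems~\ref{thm:pg} and \ref{thm:K2}.\\

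The last two rows show that for odd $p_g$ the extremal surfaces need not have the same $K^2$. This suggests the following problem.

\begin{ques}
For odd $p_g\ge3$, which surfaces have $6p_g+10$ disjoint nodal curves?
\end{ques}

\end{document}
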